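# A power rate of convergence for the spanning tree Peano curve in arbitrary domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawler, Schramm and Werner proved that the Peano curve of the uniform spanning tree converges to SLE(8) in domains with $C^1$ boundary. We show that it converges at a power rate in the metric of unparametrized curves. For this model, that answers Schramm's question on the speed of convergence to SLE. In conformal coordinates our bound depends only on the conformal radius of the lattice domain, however rough its boundary. As a consequence, the scaling limit theorem extends to all bounded simply connected domains with locally connected boundary.

**MSC classes:** Primary 60J67; Secondary 60D05, 82B20.

## 1. Introduction

### 1.1. Background

The first proofs that lattice interfaces converge to Schramm–Loewner evolutions were qualitative, and Schramm asked for estimates on the speed of convergence [Sch07, Section 3]. Power rates have since been found for loop-erased random walk [BJK13, JV15] and for Cardy's formula [MNW14, BCL15]. Binder and Richards obtained them for percolation, the harmonic explorer and the FK-Ising model [Ric21]. The results on curves first couple the driving functions, and then use power-law regularity near the tip to pass from driving functions to curves.

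The Peano curve of the uniform spanning tree converges to SLE(8) [LSW04], and we know of no earlier rate for it. The scheme above breaks down here, because SLE(8) has only a logarithmic modulus of continuity in the capacity parametrization [KMS21].

Boundary regularity is a second difficulty. The convergence of curves is proved in [LSW04] for $C^1$ boundaries, an assumption that recurs in later work such as [LPW21]. Certain random rough domains are treated in [BL23]. For curves satisfying the crossing condition of [KS17], Karrila [Kar18] removed such assumptions. His idea is to push the curve away from the boundary by a radial projection. The resulting error is confined to fjords, and a crossing estimate and an area bound show that the curve stays out of them. The Peano curve, however, fills every fjord.

### 1.2. The main result and the method

Theorem 4.1 states that if a lattice domain has conformal radius $R$, then the conformal image of its Peano curve is within Lévy–Prokhorov distance $CR^{-c}$ of SLE(8). The constants are universal. We do not try to optimize $c$.

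We work with the random walks of Wilson's algorithm, which, like the curves in [Kar18], do satisfy a crossing estimate. These walks determine the order in which the Peano curve visits a given set of points. The law of that order is therefore stable under boundary perturbations that are small as seen from inside. We can then replace the lattice curve by SLE(8) one piece at a time, as in Lindeberg's method, with an area bound controlling the number of pieces. Kozma [Koz07] used a different replacement scheme to obtain power rates for loop-erased random walk.

## 2. Preliminaries

Throughout, $c,C>0$ are universal constants that may change from line to line. We write $\|\cdot\|$ for total variation distance.

### 2.1. Conformal maps

Let $\Upsilon_\Omega(z)$ be the conformal radius of a simply connected domain $\Omega$ at $z$. We use the Koebe and Beurling estimates freely [Pom92, Law05]. If $z,z'$ are at hyperbolic distance $d$, then

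$$|z-z'|\le e^{2d}\,\Upsilon_\Omega(z),\qquad \Upsilon_\Omega(z')\ge e^{-2d}\,\Upsilon_\Omega(z).\tag{2.1}$$

If $\phi:\Omega\to\mathbb D$ is conformal, $\Upsilon=\Upsilon_\Omega(\phi^{-1}(0))$, and $E\subset\Omega$ is connected, then

$$\operatorname{diam}\phi(E)\le C\Big(\frac{\operatorname{diam}E}{\Upsilon}\Big)^{1/2},\qquad 1-|\phi(w)|\le C\Big(\frac{\operatorname{dist}(w,\partial\Omega)}{\Upsilon}\Big)^{1/2}.\tag{2.2}$$

We allow piecewise continuous driving functions $U$ in the Loewner equation $\partial_tg_t=2/(g_t-U_t)$. The hull at time $t$ has radius at most $4\max(\sqrt t,\sup_{[0,t]}|U|)$. Put $Z=g_t(z)-U_t$ and $Y=\operatorname{Im}Z$, and let $\Upsilon$ be the conformal radius at $z$ of the complement of the hull. Then

$$d\log Y=-2|Z|^{-2}dt,\qquad d\log\Upsilon=-4Y^2|Z|^{-4}dt.\tag{2.3}$$

### 2.2. Spanning trees and Peano curves

Call $\mathbb Z^2$ primal and $\mathbb Z^2+(\frac12,\frac12)$ dual. The segments joining each primal vertex to its four nearest dual vertices cut the plane into *diamonds*. The midpoints of these segments are the *Peano vertices*.

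A *lattice domain* $(D;a,b)$ is as in [LSW04, Section 4]. It is bounded and simply connected. Read counterclockwise, its boundary consists of a diamond side with midpoint $a$, a walk $\alpha$ on a primal tree, a diamond side with midpoint $b$, and a walk $\beta$ on a dual tree. Boundary points are understood as prime ends.

The arc from $a$ to $b$ containing $\alpha$ is *wired*, and the other arc is *free*. By *chordal coordinates* we mean a conformal map $\varphi:(D;a,b)\to(\mathbb H;0,\infty)$. It sends the wired arc to $\mathbb R_+$.

Take a uniform spanning tree of the primal edges in $D$, with $\alpha$ contracted to a root. It determines a dual spanning tree rooted at $\beta$. The two trees cut the diamonds into triangles. The *Peano curve* $\gamma$ runs between the trees from $a$ to $b$, crossing one triangle per step and visiting each Peano vertex of $D$ once. We use three standard facts.

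- **Markov property** [LSW04, Lemma 4.1]. Removing the triangles crossed so far leaves a lattice domain $(D_n;a_n,b)$. Given the past, the rest of $\gamma$ is its Peano curve.
- **Wilson's algorithm** [Wil96]. The branches from any list of vertices can be sampled by successively loop-erasing independent simple random walks, each stopped on $\alpha$ or on the earlier branches.
- **Symmetry.** A reflection exchanges the primal and dual objects.

For a set $S$ of Peano vertices, let $\nu(D,S)$ be the law of the order in which $\gamma$ visits $S$. Since $\gamma$ is the contour of the tree, this order is determined by the embedded branches from the primal vertices adjacent to $S$. By symmetry, it is also determined by the dual branches.

Suppose that an edge joins a vertex $v\in D$ to a prime end $p$ of $\alpha$. Both parts into which $p$ divides the wired arc have harmonic measure at least $c$ from $v$. Hence

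$$|\varphi(p)-\varphi(v)|\le C\operatorname{Im}\varphi(v),\qquad \varphi(p)\ge c|\varphi(v)|.\tag{2.4}$$

### 2.3. SLE(8) and the theorem of Lawler, Schramm and Werner

Let $d$ be the uniform distance between curves modulo increasing reparametrization, and let $d_{LP}$ be the associated Lévy–Prokhorov distance. SLE(8) is driven by $\sqrt8B_t$ and is a transient curve [LSW04, Theorem 4.7].

**Theorem 2.1** ([LSW04, Theorems 1.3 and 4.8]). *Let $\Omega$ be bounded by a $C^1$ Jordan curve with two marked points. Take lattice domains rescaled to mesh $1/n$, whose arcs $\alpha,\beta$ are simple paths within $d$-distance $O(1/n)$ of the two arcs of $\partial\Omega$. Then their Peano curves converge weakly, in the metric $d$, to SLE(8) in $\Omega$.*

In particular, SLE(8) is space-filling. By transience and scaling it never returns to its starting point. By the Markov property, it therefore visits any fixed interior point exactly once, almost surely. So the visiting orders of finitely many interior points also converge in Theorem 2.1.

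We write $\mu(D,S)$ for the law of the order in which SLE(8) in $(D;a,b)$ visits $S$. It depends only on $\varphi(S)$.

### 2.4. Random walk estimates

Away from the boundary we use the discrete Beurling estimate [LL10]. A walk started within distance $r\ge1$ of a lattice path of diameter at least $r'$ moves a distance $r'$ without hitting it with probability at most $C(r/r')^c$.

Near the boundary we use the following lemma, proved in the Appendix.

**Lemma 2.2.** *Let $\psi:D\to\mathbb C\setminus\{0\}$ be holomorphic and injective. Suppose that for every $s\in[r,r']$ there is a cross cut in $\{|\psi|=s\}$ that has an end on the wired arc and separates $\{|\psi|\le s/2\}$ from $\{|\psi|\ge 2s\}$. Then, from any starting vertex, the primal walk visits both $\{|\psi|\le r\}$ and $\{|\psi|\ge r'\}$ before hitting $\alpha$ with probability at most $C(r/r')^c$.*

The hypothesis holds for $\psi=\varphi-x$ with any $x\ge0$.

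## 3. An easy special case and some warnings

### 3.1. Separated points

Let $Z_1,\dots,Z_k\in\mathbb H$. Call $s>0$ an *$\epsilon$-separating radius* if some $|Z_j|$ is smaller than $s$, some is larger, and for one choice of sign every $j$ satisfies

$$|Z_j|\notin[\epsilon s,s/\epsilon],\qquad\text{or}\qquad \pm\operatorname{Re}Z_j>0\ \text{ and }\ \operatorname{Im}Z_j\le\epsilon\,\big||Z_j|-s\big|.$$

**Lemma 3.1.** *Let $S$ consist of $k$ Peano vertices at distance at least $10$ from $\partial D$. Suppose that an $\epsilon$-separating radius for $\varphi(S)$ divides $S$ into an inner part $S_1$ and an outer part $S_2$. Then $\nu(D,S)$ is within total variation $Ck\epsilon^c$ of the concatenation of independent orders with laws $\nu(D,S_1)$ and $\nu(D,S_2)$. The same holds for $\mu$.*

*Proof.* By symmetry, take the sign $+$. Run independent primal walks from $S$ until they hit $\alpha$. Apply Lemma 2.2 around $0$ for points satisfying the first alternative, and around $\operatorname{Re}Z_j$ for those satisfying the second. Together with (2.4), this shows that with probability at least $1-Ck\epsilon^c$, every walk and its landing point stay on their own side of the separating semicircle.

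On this event, Wilson's algorithm builds the branches of $S_1$ and $S_2$ without interaction, and $S_1$ is visited first. The claim for $\mu$ follows by applying this to fine approximations of a disc and using Theorem 2.1. ∎

### 3.2. Warnings

The following two remarks are only motivation and are not used in the proofs.

First, deep fjords created by the curve itself cannot be discarded. Under SLE(8), $\log\cot(\frac12\arg Z_t)$ is a local martingale. A point should therefore get hidden behind a mouth of harmonic measure $e^{-N}$ with probability of order $1/N$. Mouths of lattice size are then only logarithmically rare.

Second, two marked points might lie in chambers on opposite sides of the tip, with both chambers opening into one junction of lattice size. Their order would then be decided at the lattice scale, and there would be no reason for $\nu$ to be close to $\mu$. The supermartingale of Section 6.3 shows that this second situation is polynomially rare.

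## 4. The main results

### 4.1. Setup and statement

Let $(D_0;a,b)$ be any lattice domain, with Peano curve $\gamma$. Let $\phi:(D_0;a,b)\to(\mathbb D;-1,1)$ be conformal, and put $R=\Upsilon_{D_0}(\phi^{-1}(0))$. Let $\eta$ be SLE(8) in $(\mathbb D;-1,1)$.

**Theorem 4.1.** *There are universal constants $c,C>0$ such that $\gamma$ and $\eta$ can be coupled with*

$$\mathbb P\big[d(\phi(\gamma),\eta)>CR^{-c}\big]\le CR^{-c}.$$

### 4.2. Proof of Theorem 4.1

There are two ingredients. The first is the main part of the work, and we postpone its proof to Section 6.

**Key lemma 4.2.** *There is a universal $p$ such that the following holds for small $\delta$. If $R\ge\delta^{-p}$ and $\phi(S_0)$ is a $\delta$-separated subset of $B(0,1-\delta)$, then*

$$\|\nu(D_0,S_0)-\mu(D_0,S_0)\|\le\delta.$$

**Proposition 4.3.** *There is a universal $q$ such that the following holds for small $\rho$ and $\delta=\rho^q$. Suppose that $R\ge\delta^{-q}$ and that $\phi(S_0)$ is $4\delta$-dense in $\mathbb D$. Then, with probability at least $1-\rho$, every subarc of $\phi(\gamma)$ of diameter at least $\rho$ meets $\phi(S_0)$.*

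*Proof of Theorem 4.1.* We may assume that $R$ is large. Put $\delta=R^{-1/\max(p,q,3)}$ and $\rho=\delta^{1/q}$. Let $\phi(S_0)$ be a maximal $\delta$-separated set of images of Peano vertices in $B(0,1-\delta)$. By (2.2) it is $3\delta$-dense in $\mathbb D$.

Having a subarc of diameter greater than $\rho$ that avoids a finite set is an open condition on the curve and the set. Hence Proposition 4.3, applied to fine approximations of the disc, passes to $\eta$ by Theorem 2.1.

By the Key lemma, we can couple $\phi(\gamma)$ and $\eta$ so that they visit $\phi(S_0)$ in the same order with probability at least $1-\delta$. Cut both curves at these visits. With probability at least $1-\delta-2\rho$, corresponding pieces start at the same point and have diameter at most $\rho$. Then $d(\phi(\gamma),\eta)\le2\rho$. ∎

### 4.3. Proof of Proposition 4.3

All distances are measured after applying $\phi$. We use scales $\rho,\rho_1,\rho_2,s_1,s_2,\delta,1/R$, each a sufficiently high power of the preceding one. By (2.2), lattice steps are negligible at all scales down to $\delta$. Steps 2 and 3 are quantitative forms of arguments from [Sch00].

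**Step 1: the boundary layer.** Divide each of the two boundary arcs into intervals of length about $\rho/10$. Above the midpoint of each interval, choose a marked point at distance about $3\rho_1$ from $\partial\mathbb D$. Consider its primal branch if the interval is wired, and its dual branch otherwise.

By Lemma 2.2, all these branches have diameter at most $\rho/100$, except with probability $C\rho^{-1}(\rho_1/\rho)^c$. The curve cannot cross them. Hence no subarc of diameter $\rho$ stays within $2\rho_1$ of $\partial\mathbb D$.

It therefore suffices to consider subarcs whose endpoints are $\rho_1$ apart and which stay at distance at least $\rho_1$ from $\partial\mathbb D$. Such a subarc follows one side of the tree path between its endpoints, and goes around every subtree attached on that side. This tree path consists of two arcs directed towards the root. One of them has diameter at least $\rho_1/3$.

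**Step 2: reduction to few branches.** Put $r_n=2^{-n}\rho_2$. Let $N_n$ be a maximal $r_n$-separated set among the primal vertices at distance at least $\rho_1/4+2\sum_{m<n}\sqrt{r_m}$ from $\partial\mathbb D$. Run Wilson's algorithm from $N_0,N_1,\dots$ in this order.

Until it has moved a distance $\sqrt{r_n}$, a walk from $N_{n+1}$ is always within $r_n$ of an earlier branch. By repeated use of Beurling's estimate, it moves that far with probability at most $\exp(-cr_n^{-1/2})$. Also $|N_n|\le Cr_n^{-2}$.

So, except with probability $\rho_2$, the branch of every vertex at distance at least $\rho_1/2$ from $\partial\mathbb D$ joins a branch from $N_0$ within distance $C\sqrt{\rho_2}$.

It remains to prove the following for the branch $\xi$ of a fixed vertex of $N_0$, with failure probability at most $\rho_2^3$.

> (∗) Take any subarc of $\xi$ of diameter at least $\rho_1/4$, at distance at least $\rho_1/2$ from $\partial\mathbb D$, and either of its sides. Then the branch of some marked point joins $\xi$ on that side of that subarc.

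**Step 3: no near-loops.** We claim that there is a universal $C_1$ such that, for $s\in\{s_1,s_2\}$, the following has probability at least $1-s$.

> $(Q_s)$ Any two points of $\xi$ that are within $s^{C_1}$ of each other, and at distance at least $\rho_1/4$ from $\partial\mathbb D$, are joined by a subarc of $\xi$ of diameter at most $6s$.

Write $\xi$ as the loop erasure of a walk $X$. Fix one of $Cs^{-2}$ discs $Q$ of radius $s$, chosen so that every pair of points as above lies in one of them. Let $3Q$ be the concentric disc of radius $3s$. Let $t_1,t_2,\dots$ be the successive entrance times of $X$ to $Q$, separated by exits from $3Q$.

After each exit, the walk can follow a chain of $O(\log(1/s))$ discs to the vicinity of a wired point far from $Q$, and be absorbed there by Lemma 2.2. This has probability at least $s^C$. Hence, except with probability $s^4$, there are at most $M=s^{-C}$ entrances.

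A *strand* at time $t_m$ is a maximal subarc in $3Q$ of the loop erasure of $X[0,t_m]$ that meets $Q$ and ends by leaving $3Q$. There are at most $m$ strands. For each of them, the probability that $X$ later comes within $s^{C_1}$ of it, but never hits it, is at most $Cs^{c(C_1-1)}$.

Now suppose that $\xi$ passes through $x\in Q$, leaves $3Q$, and then passes through $x'\in Q$ with $|x-x'|\le s^{C_1}$. Let $t_m$ be the last entrance time not after the last visit of $X$ to $x'$. Then $x$ lies on a strand at time $t_m$ which is never erased, so $X$ never hits that strand again. This is one of the events just bounded. Summing over discs, entrances and strands proves the claim for large $C_1$.

**Step 4: proof of (∗).** Condition on $\xi$, and assume $(Q_{s_1})$ and $(Q_{s_2})$.

Consider the points of $\xi$ that are at distance at least $\rho_1/3$ from $\partial\mathbb D$ and cut $\xi$ into two parts of diameter at least $\rho_1/10$. Select a maximal $s_1^{C_1}$-separated set of them. By $(Q_{s_1})$, each subarc in (∗) contains a selected point that cuts it into two parts of diameter much larger than $s_1$.

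For $s\in\{s_1,s_2\}$, take a cross cut of $\mathbb D\setminus\xi$ of diameter at most $s^{C_1}$ near a selected point. Its ends are joined by a subarc of $\xi$ of diameter at most $6s$. They lie on the same side of $\xi$. Otherwise the cross cut and the subarc would form a loop of diameter at most $7s$ enclosing one of the two remaining parts of $\xi$.

Fix a selected point $x_1$ and a side. On that side choose prime ends $x_2,x_3$ so that the three points have mutual distances at least $20s_2$ and lie on a subarc of diameter at most $100s_2$. Let $y\in\mathbb D\setminus\xi$ be the point from which the three boundary arcs between them have equal harmonic measure. Let $u=\operatorname{dist}(y,\xi\cup\partial\mathbb D)$.

By Beurling's estimate, $u\le Cs_2$, and each of the three arcs can be reached from $y$ inside $B(y,Cu)\setminus\xi$. Suppose that $2Cu\le s_2^{C_1}$. Then the three landing points lie on one side of a subarc of diameter at most $12s_2$. That subarc contains two of the $x_i$, which is impossible. So $u\ge cs_2^{C_1}$, and $B(y,u/2)$ contains a marked point.

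Except with probability $Cs_2^c$, the walk from this marked point hits $\xi$ within distance $\sqrt{s_2}$. By the cross cut property for $s_1$, it then lands on the chosen side, within $7s_1$ of $x_1$ along $\xi$. There are at most $Cs_1^{-2C_1}$ selected points, so a union bound proves (∗). ∎

## 5. An application to rough domains

Let $\Omega$ be a bounded simply connected domain with locally connected boundary. A conformal map $f:\mathbb D\to\Omega$ is then continuous on $\overline{\mathbb D}$, say with modulus of continuity $\omega$, and $f(\eta)$ is SLE(8) in $\Omega$.

**Corollary 5.1.** *Let $\gamma_n$ be the Peano curve of a lattice domain $\Omega_n$ of mesh $1/n$. Suppose that conformal maps $f_n:(\mathbb D;-1,1)\to(\Omega_n;a_n,b_n)$ converge to $f$ locally uniformly. Then, for large $n$ and a constant $C_f$ depending only on $|f'(0)|$,*

$$d_{LP}(\gamma_n,f(\eta))\le\sup_{\mathbb D}|f_n-f|+\omega(C_fn^{-c})+C_fn^{-c}.$$

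*In particular, $\gamma_n$ converges weakly to SLE(8) in $\Omega$ whenever the complements of the $\Omega_n$ are uniformly locally connected and the $\Omega_n$ are uniformly bounded.*

*Proof.* Apply Theorem 4.1 with $R=n|f_n'(0)|$, and map both curves forward. Under the last assumptions, $f_n\to f$ uniformly [Pom92, Corollary 2.4]. ∎

The Euclidean rate is thus a power of the mesh whenever $f$ is Hölder continuous and $f_n\to f$ at a power rate. Some assumption on $\partial\Omega$ is unavoidable here, since SLE(8) need not be a curve in a general domain [Kar18, Section 3.2].

## 6. Proof of the Key lemma 4.2

Sections 6.1 and 6.2 show that replacing a short initial piece of $\gamma$ by SLE(8) changes the law of the visiting order very little. Sections 6.3 and 6.4 ensure that such replacements are only needed well above the lattice scale. Section 6.5 adds up the errors.

### 6.1. Perturbing the boundary

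**Lemma 6.1.** *Let $Z_1,\dots,Z_k\in\mathbb H$ be distinct, with $|Z_j|\ge3$. Assume one of the following.*

1. *$I=[-1,1]$, $a=a'=0$ and $b=b'=\infty$.*
2. *$I=\{0\}$, $-\epsilon\le b<a\le\epsilon$ and $-\epsilon\le b'<a'\le\epsilon$.*

*Let $N$ be the closed $\epsilon$-neighbourhood of $I$. Let $\Phi:\mathbb H\setminus N\to\mathbb H$ be holomorphic and injective, real on $\mathbb R\setminus N$, with $|\Phi(z)-z|\le\epsilon$. Then the laws of the SLE(8) visiting orders of $(Z_j)$ in $(\mathbb H;a,b)$ and of $(\Phi(Z_j))$ in $(\mathbb H;a',b')$ are within total variation $Ck^2\epsilon^c$.*

*Proof.* Push $\partial\mathbb H$ inwards by $O(\epsilon)$ near $I$, to obtain a smooth domain $\Omega$ whose closure avoids $N$. By conformal invariance, it suffices to compare each of $\Omega$ and $\Phi(\Omega)$ with $\mathbb H$. Both are smooth, and their boundaries are parametrized curves within $C\epsilon$ of $\mathbb R$.

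In case 1, change the boundary in two stages, first near $[0,1]$ and then near $[-1,0]$. The second stage is the dual of the first. So in both cases we must compare two smooth marked domains that agree outside the $C\epsilon$-neighbourhood $N'$ of $J$, where $J=[0,1]$ or $J=\{0\}$.

By Theorem 2.1, after a Möbius map, it suffices to compare fine lattice approximations from inside. We choose them to agree outside $N'$, enlarging $C$ if necessary. Lemma 2.2 applies in both, to annuli centred $\epsilon$ below a point of $J$ with radii between $C\epsilon$ and $1$.

For each $j$ independently, run primal walks $X_j,X_j'$ in the two domains from the $j$th marked point. Couple them to agree until they enter $N'$. If they come within $\epsilon^{1/2}$ of $J$, let $y_j\in J$ be the point nearest to them when this first happens. By Lemma 2.2, the following hold for all such $j$, except with probability $Ck^2\epsilon^c$.

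- From that time on, both walks stay in $B(y_j,\epsilon^{1/4})$.
- After entering $N'$, both walks stay within $\frac12\epsilon^{1/2}$ of $J$.
- No walk with another index enters $B(y_j,\epsilon^{1/8})$.

Use these walks in Wilson's algorithm. The part of a walk after its entrance to $N'$ cannot hit the part before its first approach to $J$. Hence the two $j$th branches differ only in terminal segments inside $B(y_j,\epsilon^{1/4})$. No other branch meets these segments or lands on the boundary near them. The two embedded forests therefore have the same contour order. ∎

### 6.2. One step of the curve

We use the observable of [LSW04]. The following rate for it is proved in the Appendix.

**Lemma 6.2.** *Let $\varphi$ be chordal coordinates on $D$, and let $\Upsilon=\Upsilon_D(\varphi^{-1}(i))$. Let $x\in[\frac12,2]$, and let $v$ be a primal vertex with $z=\varphi(v)$ within hyperbolic distance $2$ of $i$. The probability that the walk from $v$ is absorbed in $\varphi^{-1}([0,x])$ is*

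$$H(z,x)+O(\Upsilon^{-c}),\qquad\text{where}\quad H(z,x)=\frac1\pi\operatorname{Im}\log\frac{\sqrt z-\sqrt x}{\sqrt z+\sqrt x}.$$

Let $g_n$ be the hydrodynamically normalized map of $\varphi(D_n)$. Let $2t_n$ be the half-plane capacity of its hull, and put $W_n=g_n(\varphi(a_n))$.

**Lemma 6.3.** *If $\Upsilon$ is large, there is a stopping time $n_*\ge1$ of $\gamma$, and a coupling with SLE(8) run up to a bounded stopping time, with the following properties. Put $G=g_{n_*}-W_{n_*}$, and let $\widetilde G$ be the corresponding map for the SLE.*

1. *Both hulls lie in $B(0,\frac1{10})$, both driving functions are bounded by $\frac1{50}$, and $\mathbb E\,t_{n_*}\ge c$.*
2. *For $\epsilon=\Upsilon^{-c}$, with probability at least $1-\epsilon$, the map $\widetilde G\circ G^{-1}$ satisfies the assumptions on $\Phi$ in Lemma 6.1 with $I=[-1,1]$.*

*Proof.* **Driving function.** Remove each triangle by growing the cross cut that cuts it off. This embeds the hulls in a Loewner chain with a piecewise continuous driving function $U$. While the hull stays in $B(0,\frac1{10})$, (2.2) gives $|U-W_n|\le C\Upsilon^{-1/2}$ on $[t_n,t_{n+1}]$, and $t_{n+1}-t_n\le C/\Upsilon$.

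Let $h$ be a negative power of $\Upsilon$ such that $h^3$ dominates these errors and that of Lemma 6.2. Divide the curve into rounds. A round ends as soon as the increments during it satisfy $\Delta t\ge h^2$ or $|\Delta W|\ge h$. Let $n_*$ be the end of the first round after which $\sqrt t\ge\frac1{100}$ or $|W|\ge\frac1{100}$.

**Moments.** Work in the centred coordinates at the start of a round. Consider the event that the branch from a vertex next to $iy$ lands in $[0,1]$. Its conditional probability is a martingale. By Wilson's algorithm, it equals the probability that a walk is absorbed between the current tip and the point $1$.

Apply Lemma 6.2 before and after the round, and expand using $g(z)=z+2\Delta t/z+O(h^3)$. This gives

$$\mathbb E\Big[\Delta W+\tfrac14\big(1+\tfrac1y\big)\big((\Delta W)^2-8\Delta t\big)\Big]=O(h^3),\qquad y=1,2,$$

conditionally on the past. Hence $\mathbb E\Delta W$ and $\mathbb E[(\Delta W)^2-8\Delta t]$ are both $O(h^3)$. Since $\Delta t+(\Delta W)^2\ge h^2$, we get $\mathbb E\Delta t\ge h^2/10$. So the expected number of rounds is $O(h^{-2})$.

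**Coupling.** Embed the conditionally centred increments $\Delta W$ in $\sqrt8B$ by Skorokhod's theorem. Sample each round of $\gamma$ conditionally on its increment. The Brownian durations satisfy $\mathbb E\Delta\sigma=\mathbb E\Delta t+O(h^3)$ and $\mathbb E(\Delta\sigma)^2\le Ch^4$.

By Doob's inequality, the maxima of $|\sigma-t|$ and $|W-\sqrt8B_\sigma|$ over all rounds have expectation $O(h)$. Combine this with the Brownian modulus of continuity. Except with probability $Ch^{1/2}$, the final times differ by at most $h^{1/2}$, and the driving functions and their final values differ by at most $h^{1/5}$.

Stop the SLE earlier if $\max(\sqrt t,\sqrt8|B_t|)$ reaches $\frac1{50}$. This does not happen on the event just described. Property 1 follows.

**The maps.** Put $\epsilon=h^{1/20}$, and run both Loewner flows from $G^{-1}(z)$. Write $Z,\widetilde Z$ for the centred flows. As long as $|Z-\widetilde Z|\le|Z|/2$, Gronwall's inequality gives

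$$|Z-\widetilde Z|\le h^{1/5}\exp\Big(\int 4|Z|^{-2}dt\Big).$$

If $\operatorname{Im}z\ge\epsilon$, the exponential is at most $C\epsilon^{-2}$ by (2.3). If $|\operatorname{Re}z|\ge1$, it is at most $C$. The mismatch of the final times adds at most $Ch^{1/5}$. This proves property 2. ∎

### 6.3. Two supermartingales

For points $Z_j=\rho_je^{i\theta_j}\in\mathbb H$, put

$$Y_j=\operatorname{Im}Z_j,\qquad \ell_{ij}=|Z_i-\overline{Z_j}|,\qquad \chi_{ij}=Y_iY_j/\ell_{ij}^2.$$

If $d$ is the hyperbolic distance between $Z_i$ and $Z_j$, then $e^{d}\le1/\chi_{ij}\le4e^d$. Define $m_{ij}\in(0,\pi)$ and $J_{ij}$ by

$$\ell_{ij}\cos m_{ij}=\rho_i-\rho_j,\qquad \ell_{ij}\sin m_{ij}=2\sqrt{\rho_i\rho_j}\,\sin\tfrac{\theta_i+\theta_j}2,\qquad J_{ij}=\log\frac{\cot(\theta_i/2)}{\cot(\theta_j/2)}.$$

Informally, $\sin m_{ij}$ measures how undecided the order of the two points is. Finally, set

$$L_{ij}=\chi_{ij}^{-1/100}\,(\sin m_{ij})^{1/2}\,\exp\Big(-\tfrac1{100}\tanh^2\tfrac{J_{ij}}2\Big).$$

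**Lemma 6.4.** *Under the centred SLE(8) flow, $L_{ij}$ is a local supermartingale. So is*

$$\log\Upsilon_j+\min\{\log(1/\sin\theta_j),\log(1/\lambda)\}$$

*for any $\lambda>0$, where $\Upsilon_j$ is the conformal radius at the $j$th point.*

*Proof.* We have $dZ_j=2Z_j^{-1}dt-dW$ and $d\langle W\rangle=8\,dt$. By Itô's formula and (2.3), $\log\Upsilon_j-\log\sin\theta_j$ is a local martingale. Since $\Upsilon_j$ decreases, the second claim follows.

For the first claim, let $w_j=\sqrt{Z_j}$, so that $dw_j=-dW/(2w_j)$. Note that

$$\cot\frac{\theta_j}2=\frac{\operatorname{Re}w_j}{\operatorname{Im}w_j},\qquad m_{12}=\arg\frac{w_1-\overline{w_2}}{w_1+\overline{w_2}}.$$

Dropping the indices, Itô's formula gives

$$dJ=u\,dW,\qquad dm=v\,dW,\qquad d\log\chi=-2(u^2+4v^2)\,dt,$$

where

$$u=\frac1{\rho_2}-\frac1{\rho_1},\qquad v=\frac{\sin((\theta_2-\theta_1)/2)}{\sqrt{\rho_1\rho_2}}.$$

Put $T=\tanh(J/2)$ and $P=v/\sin m$. Then $P=\ell T/(2\rho_1\rho_2)$. Hence $|uT|\le2|P|$, and also $|v|\le|P|$.

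The function $f(J)=T^2$ satisfies $|f'|\le|T|$ and $f''\ge\frac12-2T^2$. With $\kappa=\frac1{100}$, the drift of $L$ divided by $L$ is

$$2\kappa(u^2+4v^2)+4\Big[-\big(\tfrac14\cot^2m+\tfrac12\big)v^2+(\kappa^2f'^2-\kappa f'')u^2-\kappa f'uv\cot m\Big].$$

The bracket is at most $-(\frac14-4\kappa^2-10\kappa)P^2-\frac\kappa2u^2$. So the drift is at most $(8\kappa-\frac12)P^2L\le0$. ∎

We will also use a continuity property. Let $\Phi$ be holomorphic on $\{|z|>2\}$ and real on the real axis, with $|\Phi(z)-z|\le\epsilon\le\frac1{20}$. By Cauchy's estimates, for points with $|Z_j|\ge3$,

$$\text{applying }\Phi\text{ multiplies }Y_j,\ \rho_j,\ \ell_{ij},\ \sin\tfrac{\theta_j}2,\ \cos\tfrac{\theta_j}2\text{ and }L_{ij}\text{ by }1+O(\epsilon),\tag{6.1}$$

and $|\Phi'(Z_j)|=1+O(\epsilon)$.

### 6.4. Configurations with no separating radius

**Lemma 6.5.** *Let $\epsilon$ be small, and suppose that $k\ge2$ points have no $\epsilon$-separating radius. Let $\chi_0\le\epsilon/(16k)$, and suppose that $\chi_{ij}\ge\chi_0$ whenever $\sin m_{ij}\ge\epsilon^{10}$. Normalize $\min_j\rho_j=1$, and put $\ell=\max_{i,j}\ell_{ij}$. Then:*

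1. *for every $j$ there is $i\ne j$ with $\chi_{ij}\ge\chi_0$;*
2. *some $j$ satisfies $\rho_j\le2/\epsilon$ and $Y_j\ge\chi_0\min(\ell,1)$.*

*Proof.* **1.** Suppose that $\sin m_{ij}<\epsilon^{10}$ for all $i\ne j$. Rescale so that $\rho_j=1$, and let $I=\{i\ne j:\epsilon^3\le\rho_i\le\epsilon^{-3}\}$. If $I$ is empty, then one of $\epsilon^{\pm3/2}$ is a separating radius.

Otherwise, every $i\in I$ has

$$\sin\tfrac{\theta_i+\theta_j}2\le\epsilon^8\ell_{ij}\le2\epsilon^5\qquad\text{and}\qquad|\rho_i-1|\ge\ell_{ij}/2.$$

So the real parts of these points have the same sign as that of $Z_j$. Moreover $Y_j\le C\epsilon^5$ and $Y_i+Y_j\le C\epsilon^5|\rho_i-1|$.

Let $i_*\in I$ minimize $|\rho_i-1|$, and put $s=\min\{(1+\rho_{i_*})/2,\,2\}$. Then $|\rho_i-s|\ge|\rho_i-1|/2$ for all $i\in I$. So $s$ is separating, a contradiction.

**2.** Put $\ell'=\min(\ell,1)$. Suppose that $Y_j<\chi_0\ell'$ whenever $\rho_j\le2/\epsilon$. Two such points with real parts of opposite signs would have $\sin m_{ij}\ge c\sqrt\epsilon$ and $\chi_{ij}<\chi_0$. Hence the signs all agree.

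The moduli cannot all lie in $[1,1+\ell'/4]$, since that would give $\ell<\ell'$. This interval contains an interior point $s$ at distance at least $\ell'/(16k)$ from every modulus. That $s$ is separating, a contradiction. ∎

### 6.5. Concluding the proof of the Key lemma

Put $k=|S_0|\le C\delta^{-2}$. Choose

$$\epsilon,\quad\chi_0,\quad\lambda_0,\quad\lambda_1,\quad\lambda_2,\quad r$$

in this order, with $\epsilon$ a sufficiently high power of $\delta$ and each later parameter a sufficiently high power of the preceding one. Finally, take $p$ large.

For a lattice domain $D\subset D_0$, let $\upsilon_D(z)$ be the conformal radius of $\phi(D)$ at $\phi(z)$. By Koebe's estimates,

$$\Upsilon_D(z)\ge cR\,\upsilon_D(z)^2.\tag{6.2}$$

Call $(D,S)$ *admissible* if $\emptyset\ne S\subset S_0\cap D$ and $\upsilon_D\ge r$ on $S$. Write $Z_j=\varphi(z_j)$ for $z_j\in S$, where $\varphi$ denotes chordal coordinates on $D$. Define

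$$A(D)=\int_{\phi(D)}\upsilon_D\circ\phi^{-1}\,d\mathrm{Area},\qquad V_j=\log\frac{\upsilon_D(z_j)}r+\min\Big\{\log\frac1{\sin\theta_j},\ \log\frac1{\lambda_2}\Big\},$$

$$\Psi(D,S)=\delta^7\Big[(|S|-1)\big(1+A(D)\big)+\sum_jV_j+\sum_{i<j}L_{ij}\Big].$$

All terms are nonnegative. For $(D_0,S_0)$ we have $A\le\pi$, $V_j\le C\log(1/\delta)$ and $\chi_{ij}\ge c\delta^2$. Hence $\Psi(D_0,S_0)\le\delta$. It therefore suffices to prove that

$$e(D,S):=\|\nu(D,S)-\mu(D,S)\|\le\Psi(D,S)\tag{6.3}$$

for all admissible pairs. We use induction on the area of $D$ and, for fixed $D$, on $|S|$. The claim is trivial if $|S|=1$ or $\Psi\ge1$, so assume that neither holds.

**Case 1: there is an $\epsilon$-separating radius.** By (6.2), Lemma 3.1 applies. It gives

$$e(D,S)\le\Psi(D,S_1)+\Psi(D,S_2)+Ck\epsilon^c\le\Psi(D,S)-\delta^7+Ck\epsilon^c\le\Psi(D,S).$$

From now on, assume that there is no such radius. Since $\Psi<1$, we have $L_{ij}\le\delta^{-7}$. Thus $\sin m_{ij}\ge\epsilon^{10}$ implies $\chi_{ij}\ge(\epsilon^5\delta^7/2)^{100}\ge\chi_0$, and Lemma 6.5 applies. Its first part and (2.1) give

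$$\upsilon_D(z_j)\ge\delta\chi_0^2\qquad\text{for all }j.\tag{6.4}$$

In both remaining cases these radii decrease by at most a factor $2$, so admissibility is preserved. Let $\ell$ be as in Lemma 6.5.

**Case 2: $\ell>\lambda_2$.** Rescale so that $\min_j\rho_j=4$. By Lemma 6.5, some $Z_j$ is within hyperbolic distance $\log(C/(\epsilon^2\chi_0\lambda_2))$ of $i$. Hence $\upsilon_D(\varphi^{-1}(i))\ge r$, by (2.1) and (6.4). By (6.2), Lemma 6.3 applies with an error $\epsilon'\le C(Rr^2)^{-c}$.

Put $D'=D_{n_*}$. Neither curve visits $S$ during this step. The two Markov properties and Lemma 6.1 therefore give

$$e(D,S)\le\mathbb E\,e(D',S)+Ck^2\epsilon'.$$

By Lemma 6.4, the SLE step does not increase the expectations of $V_j$ and $L_{ij}$. On the good event of Lemma 6.3, (6.1) shows that the lattice and SLE values of $V_j$ and $\log L_{ij}$ differ by $O(\epsilon')$. Off that event they differ by $O(1)$. Since $\Psi<1$, these terms raise $\mathbb E\Psi$ by at most $Ck\epsilon'$.

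The disc $B(i,\frac12)$ corresponds to a subset of $\phi(D)$ of area at least $cr^2$. By (2.3), $\upsilon$ decreases on it by at least $cr\,t_{n_*}$. Hence $\mathbb E A(D')\le A(D)-cr^3$. By the induction hypothesis,

$$e(D,S)\le\Psi(D,S)-c\delta^7r^3+Ck^2\epsilon'\le\Psi(D,S),$$

provided that $p$ is large enough.

**Case 3: $\ell\le\lambda_2$.** Now all of $S$ lies in one fjord, and we wait until the curve starts to enter it. By symmetry, assume that $\operatorname{Re}Z_j>0$. With $\min_j\rho_j=1$, use the coordinates

$$\psi=-\frac{4\ell}{\varphi-\operatorname{Re}Z_1}.$$

Then $|\psi(z_j)|\ge4$, and the free arc is $[\psi(b),\psi(a)]\subset[0,5\lambda_2]$, with $\psi(b)=0$.

By Lemma 6.5, some $\psi(z_j)$ is within hyperbolic distance $\log(C/\chi_0)$ of $i$. So $\upsilon_D(\psi^{-1}(i))\ge r$. By (2.2) and (6.2), the effect of a single lattice step is negligible compared to $\lambda_2$.

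Let $K_n=\mathbb H\setminus\psi(D_n)$, and let $g_n$ be its hydrodynamic map. Let $\omega_n$ be the length of the image of the free arc of $D_n$ under $g_n\circ\psi$. Stop at the first $n$ for which $\omega_n\ge\lambda_1$ or $K_n\not\subset B(0,\lambda_0)$. Call the outcome a *success* if $\omega_n\ge\lambda_1$.

*Failure is unlikely.* Let $x=\psi^{-1}(10\lambda_1)$. The Loewner flow moves the images of $x$ and $b$ apart, so the curve stops before reaching $x$.

Let $M_n$ be the conditional probability that the branch from a vertex next to $\psi^{-1}(i)$ lands between $a$ and $x$. This is a martingale, and $M_0\le C\lambda_1^c$ by Lemma 2.2 and (2.4).

On failure, the arc from $b$ to $x$ contains the boundary of a hull of diameter at least $c\lambda_0$. Its image under $g_n\circ\psi$ therefore has length at least $c\lambda_0$. Since $\omega_n<\lambda_1$, the same is true of its wired part. A walk can follow a chain of $O(\log(1/\lambda_0))$ discs towards the middle of this part and be absorbed there by Lemma 2.2. Thus $M_n\ge\lambda_0^C$ on failure, and

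$$\mathbb P[\text{failure}]\le C\lambda_1^c\lambda_0^{-C}\le\lambda_0.$$

*The effect of a success.* We have $K_n\subset B(0,2\lambda_0)$ and $\lambda_1\le\omega_n\le2\lambda_1$. The second case of Lemma 6.1, with $\Phi=g_n$, gives

$$\|\mu(D_n,S)-\mu(D,S)\|\le Ck^2\lambda_0^c.$$

Chordal coordinates for $D$ and $D_n$ are, respectively,

$$\frac1{\omega_0}-\frac1\psi\qquad\text{and}\qquad\frac1{\omega_n}-\frac1{g_n\circ\psi-g_n(\psi(b))}.$$

Passing from the first to the second multiplies each $Y_j$ and $\ell_{ij}$ by $1+O(\lambda_0)$. In both, every $\theta_j$ is $O(\lambda_1)$ and every ratio $\rho_i/\rho_j$ is $1+O(\lambda_1)$. Hence, in both,

$$\sin m_{ij}=(1+O(\lambda_1))\,\frac{Y_i+Y_j}{\ell_{ij}},\qquad J_{ij}=\log\frac{Y_j}{Y_i}+O(\lambda_1).$$

So $L_{ij}$ is multiplied by $1+O(\lambda_0)$.

Initially every $\sin\theta_j$ is at most $\lambda_2$, so no $V_j$ increases. The point given by the second part of Lemma 6.5 ends up with $\sin\theta_j\ge\lambda_1\chi_0/5\ge3\lambda_2$. Its $V_j$ therefore drops by at least $1$. Since $A$ does not increase, on success we have

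$$\Psi(D_n,S)\le\Psi(D,S)-\delta^7+C\lambda_0.$$

The curve has not visited $S$, so $\nu(D,S)=\mathbb E\,\nu(D_n,S)$. By the induction hypothesis,

$$e(D,S)\le\Psi(D,S)-\delta^7+Ck^2\lambda_0^c\le\Psi(D,S).$$

This proves (6.3), and with it the Key lemma. ∎

## Appendix A. Some postponed proofs

Let $\mathcal E(f)$ be the sum of the squared increments of $f$ over the primal edges of $D$. If $f$ vanishes on $\alpha$, we extend it to $D$ as follows.

Cut each diamond along its primal diagonal. Give each dual vertex, regarded as a prime end if it lies on $\beta$, the value of an adjacent primal vertex. At the two ends of $\beta$, choose the value $0$. Then interpolate linearly on the triangles.

The primal neighbours of a dual vertex are joined by at most three edges. So the extension has Dirichlet integral at most $C\mathcal E(f)$. It vanishes on the whole wired arc.

*Proof of Lemma 2.2.* An edge with no endpoint on $\alpha$ lies at distance at least $\frac12$ from $\partial D$. By Koebe's estimates, $\log|\psi|$ varies by at most $C$ along it. The square of this variation is also at most $C\int|\psi'/\psi|^2$, integrated over the $\frac14$-neighbourhood of the edge.

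Fix a large constant $M$, and rescale $\psi$ so that the hypothesis holds on $[M^{-3},M^3]$. Let $h(v)$ be the probability that the walk from $v$ leaves $\{M^{-3}<|\psi|<M^3\}$ before hitting $\alpha$. It suffices to show that $h\le\frac12$ on $\{M^{-1}\le|\psi|\le M\}$, since this can be iterated over disjoint annuli.

Let $\tau$ be the piecewise linear function of $\log|\psi|$ that equals $1$ for $|\psi|\in[M^{-2},M^2]$ and $0$ for $|\psi|\notin[M^{-3},M^3]$. Since $h$ is harmonic wherever $\tau h\ne0$, summation by parts gives

$$\mathcal E(\tau h)=\sum_{vv'}h(v)h(v')\big(\tau(v)-\tau(v')\big)^2\le\frac C{\log M}.$$

Suppose that $h>\frac12$ somewhere in the middle annulus. By the maximum principle, there is a path from that vertex to the outside on which $h>\frac12$. This path meets the given cross cuts for all $s$ in $[CM,M^2/C]$, or for all $s$ in the reciprocal interval.

The extension of $\tau h$ oscillates by at least $\frac12$ on each of these cross cuts. By the Cauchy–Schwarz inequality and conformal invariance, its Dirichlet integral is at least $c\log M-C$. For large $M$ this is a contradiction. ∎

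*Proof of Lemma 6.2.* We use the comparison of primal and dual test functions due to Prager and Synge [PS47].

The map $\zeta=(\sqrt\varphi-i)/(\sqrt\varphi+i)$ takes $D$ onto a half-disc, and the free arc onto its diameter. We can write $H=\operatorname{Re}F_0(\zeta)$, where $F_0$ is holomorphic in $\mathbb D$ and real on the diameter, and $\operatorname{Re}F_0$ is the harmonic measure of a symmetric arc. Regularize radially by setting $F=F_0((1-s)\,\cdot)$. Then $|F'|\le C/s$.

Put $u=\operatorname{Re}F(\zeta)$ on primal vertices and $u^*=\operatorname{Im}F(\zeta)$ on dual vertices, so that $u^*=0$ on $\beta$. For each edge from a vertex $v$ to $\alpha$, assign the value $u(v)$ to its end on $\alpha$. Let $h_s$ be the discrete harmonic function with these boundary values.

The gradient of $h_s$ and the rotated gradient of $u^*$ are both divergence free off $\alpha$. For the latter, note that $u^*$ has zero increment along each edge of $\beta$. Since $u-h_s$ vanishes on $\alpha$, summation by parts and the Cauchy–Schwarz inequality give

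$$\mathcal E(u-h_s)\le\sum_e|\nabla_eu-\nabla_{e^*}u^*|^2.$$

For an edge $e$ at a vertex $v\notin\alpha$, we claim that

$$|\nabla_eu-\nabla_{e^*}u^*|\le\frac{C|\zeta'(v)|}{s\,\operatorname{dist}(v,\partial D)}.$$

If $\operatorname{dist}(v,\partial D)\ge10$, this follows from the Cauchy–Riemann equations and Cauchy's estimates. Otherwise, Koebe's estimates bound each increment by $C|\zeta'(v)|/s$, unless $e^*$ has an endpoint on $\beta$. In that last case the free arc has harmonic measure at least $c$ from $v$. Then $\zeta(v)$ is within $C|\zeta'(v)|$ of the diameter, and the same bound follows.

A sum of $|\zeta'(v)|^2$ over vertices is at most a constant times the area of the image of their $\frac14$-neighbourhood. By (2.2), the vertices within $\sqrt\Upsilon$ of $\partial D$ are mapped into a boundary layer of area $O(\Upsilon^{-c})$. The remaining vertices contribute $O(s^{-2}\Upsilon^{-1})$ in total. Hence

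$$\mathcal E(u-h_s)\le Cs^{-2}\Upsilon^{-c}.$$

By the Poincaré inequality in the half-disc, the same bound holds for the squared $L^2$ norm of the extension of $u-h_s$. Near the vertex in the statement, both $u$ and $h_s$ are $C$-Lipschitz in $\zeta$, by the interior gradient estimates for bounded harmonic functions [LL10]. Thus $|u-h_s|\le Cs^{-1/2}\Upsilon^{-c}$ there. Also $|u-H|\le Cs$.

Take $s$ to be a sufficiently small negative power of $\Upsilon$. By (2.2), the boundary values of $h_s$ differ from the indicator of $\varphi^{-1}([0,x])$ by $O(\sqrt s)$, except within $\zeta$-distance $\sqrt s$ of $\varphi^{-1}(x)$. By Lemma 2.2, the walk is absorbed there with probability $O(s^c)$. Combining these bounds proves the lemma. ∎
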